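\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Freedom and rigidity of the symplectic structure of generally covariant Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondrag\'on and Montesinos observed that different pairs, each formed by a symplectic structure and a set of first class constraints, can generate the same gauge transformation. It is shown here that the structure functions decide how large this freedom is. For analytic systems, the pairs that reproduce the gauge transformation to first order off the constraint surface are locally classified. For fixed constraints, a necessary and sufficient condition on the Poisson brackets of the observables is found. For a generic basis of any system with two or more constraints, the freedom reduces to a constant factor. The same rigidity is proved for general relativity in the ADM variables on a closed space, in vacuum or with one scalar field. No locality assumption is made on the alternative symplectic structure.
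\end{abstract}

\maketitle

\section{Introduction}
Canonical quantization starts from a Poisson bracket, so it matters whether the classical dynamics determines that bracket. For constrained systems this question was raised by Mondrag\'on and Montesinos \cite{MM}. They exhibited several pairs $(\Omega,G)$, formed by a symplectic structure and a constraint, that generate the gauge transformation of the parametrized oscillator and give different algebras of observables. They also proposed the same freedom for any system with first class constraints, without determining when alternative pairs exist. Alternative structures were later shown to give inequivalent quantum theories \cite{MT}, and they are known for BF theory \cite{BF} and for linearized gravity \cite{BT}.

The uniqueness theorems known to us rest on further hypotheses. A two-form preserved by {\it all} Hamiltonian flows is a constant multiple of the symplectic form \cite{Lee}. For a single flow, one asks that the structure come from a Lagrangian [see Refs. \cite{Henneaux,Khavkine}]. In gravity, Hojman, Kucha\v{r}, and Teitelboim recover the constraints from their algebra, but with the symplectic structure given in advance \cite{HKT}. The closest result is the classification by Anderson and Torre of the {\it local} conservation laws of the vacuum Einstein equations in four dimensions, which singles out the usual symplectic current [see Ref. \cite{Torre95}]. Locality is a real restriction here, since a closed vacuum universe has no nontrivial local observables \cite{Torre93}. Our theorems allow nonlocal structures and use instead the gauge transformation off the constraint surface, as in Ref. \cite{MM}.

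In this paper we determine when the freedom of Ref. \cite{MM} is present and when it is lost. Section \ref{pairs} treats the elementary case of a Lie algebra of constraints and derives an obstruction caused by structure functions. In Sec. \ref{first} it is shown that, to first order off the constraint surface, this is the only obstruction, and the possible brackets of the observables are found (results 2 and 3). In Sec. \ref{generic} it is proved that a generic basis of two or more constraints leaves only a constant factor free (result 4). Section \ref{gravity} proves this rigidity for the usual constraints of general relativity (results 5 and 6). The scope of these statements is discussed in Sec. \ref{remarks}.

\section{Pairs that generate the same gauge transformation}\label{pairs}
Let $(\Gamma_{ext},\Omega_0)$ be a connected symplectic manifold of dimension $2n$ with first class constraints
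\begin{equation}
\{\gamma_a,\gamma_b\}_0=C_{ab}{}^c\gamma_c\, ,\qquad a=1,\dots,k\, .
\end{equation}
All objects are smooth. The constraint surface $\Sigma$ is assumed nonempty and the $d\gamma_a$ independent. Our conventions are $X_f=\{\cdot,f\}_0$, $i_{X_f}\Omega_0=-df$, and $[X_f,X_g]=-X_{\{f,g\}_0}$. On $\Sigma$, the fields $X_a:=X_{\gamma_a}$ span the gauge distribution $V$.

Statements about the physical phase space $(\Gamma_{phys},\omega_0)$ are local around a point of $\Sigma$. Thus one always has
\begin{equation}
\Gamma_{ext}\stackrel{i}{\longleftarrow}\Sigma\stackrel{\pi}{\longrightarrow}\Gamma_{phys}\, ,\qquad i^*\Omega_0=\pi^*\omega_0\, ,
\end{equation}
where the fibers of $\pi$ are balls.

{\it Definition}. A {\it pair} $(\Omega,G_a)$ is a symplectic structure together with $k$ first class constraints whose zero set is nonempty and whose differentials are independent on that set. The pair is {\it exactly admissible} if
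\begin{equation}\label{adm}
i_{X_a}\Omega+dG_a=0\, .
\end{equation}
This is the condition of Ref. \cite{MM}, and it allows the constraint surface to change. The pair is {\it admissible to order $r$} if its constraint surface is $\Sigma$ and all components of the left side of Eq. (\ref{adm}) are $O(\gamma^{r+1})$. In that case it induces a symplectic structure $\omega$ on $\Gamma_{phys}$ through $i^*\Omega=\pi^*\omega$.

\subsection{Cases of complete freedom}
Let $\omega$ be any symplectic structure on $\Gamma_{phys}$. Extend $\pi$ to a map $\rho$ defined near $\Sigma$ and put
\begin{equation}\label{free}
\Omega=\Omega_0+\rho^*(\omega-\omega_0)\, ,\qquad G_a=\gamma_a\, .
\end{equation}
Equation (\ref{adm}) holds on $\Sigma$, and $i^*\Omega=\pi^*\omega$. A null vector of $\Omega$ at a point of $\Sigma$ is therefore tangent to $\Sigma$, hence lies in $V$, and hence vanishes by Eq. (\ref{adm}). So $\Omega$ is symplectic near $\Sigma$.

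Suppose now that the $C_{ab}{}^c$ are constants. The $X_a$ then span an integrable distribution off $\Sigma$ too. Taking $\rho$ constant on its leaves makes Eq. (\ref{adm}) exact. Moreover, for any exactly admissible pair the function $\{G_a,G_b\}-C_{ab}{}^cG_c$ has zero Hamiltonian vector field. It is thus a constant, and it vanishes where $G_a=0$. This gives an elementary benchmark.

{\bf result 1}. Every $\omega$ is induced by a pair admissible to order zero. If the constraints form a Lie algebra, in particular if $k=1$, every $\omega$ is induced by an exactly admissible pair. In that case all exactly admissible constraints obey the original Lie algebra, so the change of algebra contemplated in Sec. VII of Ref. \cite{MM} cannot occur.

\subsection{The obstruction caused by structure functions}\label{obstruction}
Let $\mathfrak g$ be the {\it real} Lie algebra generated by the $\gamma_a$. Its elements have the form $F=f^a\gamma_a$, where the $f^a$ are in general not constant [{\it cf.} Ref. \cite{BK}].

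{\it Definition}. Let $Z$ be an open subset of $\Gamma_{ext}$ or of $\Sigma$. A two-form $\Omega$ is {\it invariant along} $Z$ if each ${\cal L}_{X_a}\Omega$ vanishes on the whole of $T_z\Gamma_{ext}$ for every $z\in Z$.

Since the $X_a$ are tangent to $Z$, this condition involves only the values of $\Omega$ at points of $Z$. Taking the exterior derivative of Eq. (\ref{adm}) shows that exactly admissible pairs are invariant along their domain, and that pairs admissible to first order are invariant along $\Sigma$.

All the $X_F$, $F\in\mathfrak g$, are tangent to $Z$, and ${\cal L}_{[X,Y]}=[{\cal L}_X,{\cal L}_Y]$. Invariance along $Z$ therefore implies ${\cal L}_{X_F}\Omega=0$ on $Z$ for all $F\in\mathfrak g$. Let $\mathfrak h_z$ be the space of linearizations at $z$ of those $X_F$ that vanish at $z$. For these fields the invariance is purely algebraic:
\begin{equation}\label{iso}
\Omega_z(Au,v)+\Omega_z(u,Av)=0\, ,\qquad A\in\mathfrak h_z\, .
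\end{equation}
For a covector $\alpha$ at $z$, define $X_\alpha$ and $\tilde\alpha$ by $i_{X_\alpha}\Omega_0=-\alpha$ and $\tilde\alpha=-i_{X_\alpha}\Omega$. If $dF(z)=0$ and the Hessian of $F$ is $\alpha\otimes\beta+\beta\otimes\alpha$, then $Au=\beta(u)X_\alpha+\alpha(u)X_\beta$, and Eq. (\ref{iso}) reads
\begin{equation}\label{wedge}
\tilde\alpha\wedge\beta+\tilde\beta\wedge\alpha=0\, .
\end{equation}

One more remark will be needed. Suppose that $\Omega$ is closed and equals $c\,\Omega_0$, for some function $c$, on a connected submanifold where the pull-back $\sigma$ of $\Omega_0$ has rank at least four. Then $c$ is constant there. Indeed, $dc\wedge\sigma=0$, so at a point with $dc\neq0$ the form $\sigma$ would vanish on a hyperplane and have rank at most two.

\section{The pairs that are admissible to first order}\label{first}
\subsection{Classification}\label{class}
Let $\Omega_z$, $z\in\Sigma$, be a field of nondegenerate two-forms on the spaces $T_z\Gamma_{ext}$. Assume that it is invariant along $\Sigma$ and that $i^*\Omega=\pi^*\omega$ with $\omega$ closed. The covectors $i_{X_a}\Omega$ annihilate $T\Sigma$, so $i_{X_a}\Omega=-M_a{}^bd\gamma_b$ with $M$ invertible. Extend $M$ off $\Sigma$ in any way and set $G_a=M_a{}^b\gamma_b$. We claim that $\Omega$ has a symplectic extension for which $(\Omega,G_a)$ is admissible to first order.

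{\it Proof}: on $\Sigma$ one can write $\Omega=\rho^*\omega+d\gamma_b\wedge\mu^b$ for some one-forms $\mu^b$. Hence $\hat\Omega=\rho^*\omega+d(\gamma_b\mu^b)$ is a closed extension. The one-forms $\theta_a=i_{X_a}\hat\Omega+dG_a$ vanish on $\Sigma$, so $\theta_a=\gamma_b\theta_a^b$. Their derivatives $d\theta_a={\cal L}_{X_a}\hat\Omega$ also vanish on $\Sigma$, so $d\gamma_b\wedge\theta^b_a=0$ there. By Cartan's lemma,
\begin{equation}
\theta_a=S_a^{bc}\gamma_b\,d\gamma_c+O(\gamma^2)\, ,\qquad S_a^{bc}=S_a^{cb}\, .
\end{equation}
Choose one-forms $\eta^{bc}=\eta^{cb}$ with $\eta^{bc}(X_a)=\frac12S_a^{bc}$. Since $X_a\gamma_c=O(\gamma)$,
\begin{equation}
i_{X_a}d(\gamma_b\gamma_c\eta^{bc})=-S_a^{bc}\gamma_b\,d\gamma_c+O(\gamma^2)\, .
\end{equation}
The required extension is $\hat\Omega+d(\gamma_b\gamma_c\eta^{bc})$. The $G_a$ are first class because $\{G_a,G_b\}=X_bG_a=0$ on $\Sigma$. $\square$

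It remains to find all such fields. For the rest of this subsection let $\Gamma_{ext}$, $\Omega_0$, and $\gamma_a$ be real analytic. Let $T\subset\Sigma$ be a gauge slice, that is, the image of a section of $\pi$. Consider a smooth family of nondegenerate two-forms $\Omega_z$ on $T_z\Gamma_{ext}$, $z\in T$, such that

(i) $\Omega_z$ satisfies Eq. (\ref{iso});

(ii) $\Omega_z(V_z,T_z\Sigma)=0$;

(iii) the pull-back of the family to $T$ is closed.

\noindent By Sec. \ref{pairs}, these conditions hold for every pair admissible to first order.

For the converse we use Nagano's theorem \cite{Nagano}: given a Lie algebra of analytic vector fields, every point lies on an immersed submanifold whose tangent spaces are exactly the spans of those fields. The flows of the $X_F$ act on the bundle $\Lambda^2T^*\Gamma_{ext}|_\Sigma$, and their generators $\hat X_F$ form such an algebra. Condition (i) says that $\hat X_F$ vanishes at $\Omega_z$ whenever $X_F(z)=0$. The integral manifold through $\Omega_z$ therefore has dimension $k$, and near $\Omega_z$ it projects diffeomorphically to the gauge orbit. It is parametrized by $t\mapsto\exp(t^a\hat X_a)\Omega_z$ for small $t$.

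Letting $z$ vary in $T$ gives a smooth section over $\Sigma$ to which the $\hat X_a$ are tangent. This is a field invariant along $\Sigma$, and it is the only one with the given values on $T$. The flows preserve nondegeneracy and condition (ii). Hence $i^*\Omega$ is annihilated by $i_{X_a}$ and ${\cal L}_{X_a}$, so it equals $\pi^*\omega$, and $\omega$ is closed by (iii). The claim above now applies.

{\bf result 2}. For an analytic system, a family of nondegenerate two-forms along a gauge slice comes locally from a pair admissible to first order if and only if it satisfies (i), (ii), and (iii). The family determines $\Omega$ and $dG_a$ on $\Sigma$.

\subsection{The possible algebras of observables}
We return to smooth systems and ask which $\omega$ occur with $G_a=\gamma_a$. Let ${\cal S}$ be the set of functions
\begin{equation}
X_{a_1}\cdots X_{a_j}C_{bc}{}^e\big|_\Sigma\, ,\qquad j\geq0\, .
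\end{equation}
These are the analogues of Cartan's invariants of a frame [see Ref. \cite{Olver}]. Let $K\subset T\Sigma$ be the common kernel of their differentials. Call a point {\it regular} if $\dim K$ and $\dim(K\cap V)$ are constant near it. Both dimensions are upper semicontinuous, so the regular points form an open dense subset of $\Sigma$. We work near one of them.

The distribution $K$ is integrable, and $[X_a,K]\subset K$ because $X_a{\cal S}\subset{\cal S}$. Hence $K+V$ is integrable.

{\it Definition}. A {\it structural observable} is a function on $\Sigma$ annihilated by $K+V$. Equivalently, it is a Dirac observable that can be written locally as a function of elements of ${\cal S}$.

By the Frobenius theorem, $\bar K=\pi_*K$ is a distribution on $\Gamma_{phys}$, and it is the common kernel of the differentials of the structural observables.

Suppose that $(\Omega,\gamma_a)$ is admissible to first order. Let $\Pi$ and $\Pi_0$ be the Poisson tensors of $\Omega$ and $\Omega_0$. On $\Sigma$ the difference $P=\Pi-\Pi_0$ annihilates the $d\gamma_a$. It is thus a bivector field on $\Sigma$, and ${\cal L}_{X_a}P=0$. It is then also invariant under $[X_a,X_b]=-C_{ab}{}^cX_c$, which gives
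\begin{equation}
X_c\wedge P(dC_{ab}{}^c,\cdot)=0\, .
\end{equation}
Since the $X_c$ are independent, each $P(dC_{ab}{}^c,\cdot)$ lies in $V$. The identity $P(d(X_as),\cdot)=[X_a,P(ds,\cdot)]$ extends this property to all $s\in{\cal S}$. It follows that $P(d{\cal O},d{\cal O}')=0$ whenever ${\cal O}$ is structural and ${\cal O}'$ is a Dirac observable. In other words,
\begin{equation}\label{struct}
\{{\cal O},\cdot\}_{\omega}=\{{\cal O},\cdot\}_{\omega_0}\quad\mbox{for every structural observable }{\cal O}\, .
\end{equation}

Conversely, let a symplectic structure $\omega$ obey Eq. (\ref{struct}). The difference of the Poisson tensors of $\omega$ and $\omega_0$ is then a finite sum $\sum_j\bar Y_j\wedge\bar Y'_j$ with $\bar Y_j,\bar Y'_j$ in $\bar K$. The rule $\nabla_{f^aX_a}Y=f^a[X_a,Y]$ defines a connection on $K$ along the gauge orbits. It is flat, because for $Y$ in $K$
\begin{equation}
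[[X_a,X_b],Y]+C_{ab}{}^c[X_c,Y]=(YC_{ab}{}^c)X_c=0\, .
\end{equation}
Lift $\bar Y_j$ and $\bar Y_j'$ to $K$ along a gauge slice and extend the lifts by parallel transport. The resulting fields $Y_j,Y_j'$ commute with the $X_a$, and so they project to $\bar Y_j,\bar Y'_j$.

The tensor $\Pi=\Pi_0+\sum_jY_j\wedge Y_j'$ is therefore invariant along $\Sigma$. It obeys $\Pi(\cdot,d\gamma_a)=X_a$ and induces the bracket of $\omega$ on Dirac observables. It is also nondegenerate. Indeed, a covector in its kernel annihilates $V$, then annihilates $T\Sigma$ because $\omega$ is nondegenerate, and then vanishes because the $X_a$ are independent. The two-form $\Omega$ with Poisson tensor $\Pi$ satisfies $i_{X_a}\Omega=-d\gamma_a$ and $i^*\Omega=\pi^*\omega$. The claim of SubSec. \ref{class} applies with $M$ equal to the identity.

{\bf result 3}. Near a regular point, $\omega$ is induced by a pair $(\Omega,\gamma_a)$ admissible to first order {\it if and only if} Eq. (\ref{struct}) holds. The brackets involving a structural observable are fixed, and there is no other restriction.

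The set ${\cal S}$ depends only on the fields $X_a|_\Sigma$. Hence result 3 also compares any two pairs, admissible to first order, that share the same constraints.

As an example, take the parametrized two-dimensional oscillator of Ref. \cite{MM}, with unit mass and frequency and with energy $H_0$. Add a pure gauge pair $(w,p_w)$ and set
\begin{equation}
\gamma_1=p_t+H_0\, ,\qquad\gamma_2=e^{u}p_w\, ,\qquad u=u(x,y,p_x,p_y,t)\, .
\end{equation}
Up to sign, the nonzero elements of ${\cal S}$ are the $X_1^ju$ with $j\geq1$.

1) For $u=0$, every $\omega$ occurs.

2) For $u=tH_0$ and $H_0\neq0$, the structural observables are the functions of $H_0$. Exactly those $\omega$ occur for which $H_0$ generates its usual flow.

3) Let $u=e^tx+e^{2t}y+e^{3t}$. On the span of $e^tx$, $e^tp_x$, $e^{2t}y$, $e^{2t}p_y$, and $e^{3t}$, the operator $X_1$ has the eigenvalues $1\pm i$, $2\pm i$, and $3$, and $u$ has a component along each eigenvector. The $X_1^ju$ thus span these five functions. Every observable is structural, and only $\omega_0$ occurs.

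\section{Rigidity for a generic basis of constraints}\label{generic}
Let $k\geq2$ and consider the bases $\gamma'_a=U_a{}^b\gamma_b$, where $U:\Gamma_{ext}\to GL(k,R)$. They all have the same constraint surface, gauge orbits, and $\omega_0$. In this section admissibility and $\mathfrak g$ refer to the $\gamma_a'$, and the $G_a$ are arbitrary. The argument of SubSec. \ref{obstruction} still holds where the $d\gamma'_a$ fail to be independent. The use of transversality below is modelled on Lobry's proof that two generic vector fields are bracket generating \cite{Lobry}.

Put $Y=X_{\gamma'_1}$. For an $R^k$-valued function $f$ one has $\{f^b\gamma_b,\gamma_1'\}_0=(Lf)^c\gamma_c$, where
\begin{equation}
(Lf)^c=Yf^c+f^b\left(\{\gamma_b,U_1{}^c\}_0+U_1{}^eC_{be}{}^c\right)\, .
\end{equation}
The operator $L$ involves only the first row of $U$. If $U_2$ denotes the second row, then $(L^jU_2)^b\gamma_b\in\mathfrak g$ for all $j$.

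Let $J$ be the space of two-jets at a point of $R^k$-valued functions, and let $m=\dim J+2n$. Call $z$ {\it good} if $Y(z)\neq0$ and the two-jets at $z$ of
\begin{equation}\label{jets}
L^3U_2\, ,\ L^6U_2\, ,\ \dots\, ,\ L^{3m}U_2
\end{equation}
span $J$. This is a condition on the $(3m+2)$-jet of $U$ at $z$.

Where $Y\neq0$, choose coordinates with $Y=\partial_t$. Solving a linear ordinary differential equation gives an invertible matrix function $R$ with $L=R\,\partial_t\,R^{-1}$. The two-jet of $\partial_t^{3j}g$ involves only derivatives of $g$ whose order in $t$ is $3j$, $3j+1$, or $3j+2$. These sets of derivatives are disjoint for different $j$. Thus, with the first row fixed, the linear map from the jet of $U_2$ to the $m$ two-jets (\ref{jets}) is onto $J^m$.

The $m$-tuples that do not span $J$ form finitely many submanifolds, one for each rank, of codimension at least $m-\dim J+1=2n+1$. By the surjectivity just shown, the same is true of the jets of $U$ that have $Y(z)\neq0$ and are not good. The remaining jets satisfy $U_1{}^bd\gamma_b+\gamma_b\,dU_1{}^b=0$. This equation has no solution over $\Sigma$, and elsewhere it defines a submanifold of codimension $2n$.

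By Thom's theorem, the maps whose jets are transverse to finitely many given submanifolds form a residual, and hence dense, set in the Whitney $C^\infty$ topology \cite{GG}. For $U$ in this set, all points are good except for isolated ones off $\Sigma$.

Let $\Omega$ be invariant along $Z$ and let $z\in Z$ be good. Since $k\geq2$, there are constants $\phi^b$, not all zero, with $\phi^b\gamma_b(z)=0$. Put $\beta=\phi^bd\gamma_b\neq0$. Given a covector $\alpha$, take $h$ with $h(z)=0$ and $dh(z)=\alpha$. Some $F\in\mathfrak g$ has the same two-jet at $z$ as $h\phi^b\gamma_b$, so Eq. (\ref{wedge}) holds for this $\beta$ and every $\alpha$.

The choice $\alpha=\beta$ gives $\tilde\beta=c\beta$ for a number $c$. Then $(\tilde\alpha-c\alpha)\wedge\beta=0$ for all $\alpha$, so $\Omega-c\,\Omega_0$ has rank at most one at $z$. Being antisymmetric, it vanishes there. By continuity $\Omega=c\,\Omega_0$ on all of $Z$, and the last remark of SubSec. \ref{obstruction} applies to the function $c$.

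For an exactly admissible pair, $2n\geq2k\geq4$ makes $c$ constant, and so $G_a=c\gamma_a'+\kappa_a$ with constant $\kappa_a$. A common zero $z$ of the $G_a$ is good, because $dG_1(z)\neq0$. All the $X_F$ are tangent to the surface $G_a=0$. But at a good point off $\Sigma$ the covectors $dF=f^bd\gamma_b+\gamma_bdf^b$ take every value. Hence $z\in\Sigma$ and $\kappa_a=0$.

{\bf result 4}. For any first class system with $k\geq2$, a residual set of bases $\gamma'_a$ has the following two properties.

(a) On any connected open subset of $\Gamma_{ext}$, every exactly admissible pair is $(c\,\Omega_0,c\gamma_a')$ with $c$ a nonzero constant.

(b) If there are at least two physical degrees of freedom, $n-k\geq2$, every pair admissible to first order has $\Omega=c\,\Omega_0$ on $\Sigma$ and $\omega=c\,\omega_0$, with $c$ locally constant.

By result 1, neither the number of constraints nor the order in (b) can be lowered.

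\section{General relativity}\label{gravity}
A generic statement does not decide any particular theory, so gravity needs its own proof. Let space be a closed connected manifold of dimension $d\geq2$. The points of $\Gamma_{ext}$ are now smooth Riemannian metrics $q_{ab}$ and their momenta $p^{ab}$, possibly together with finitely many matter tensor fields and their momenta. The form $\Omega_0$ is the canonical one, and the constraints are
\begin{eqnarray}
H&=&\frac1{\sqrt q}\left(p^{ab}p_{ab}-\frac{p^2}{d-1}\right)-\sqrt q\,(R-2\Lambda)+H^m\, ,\nonumber\\
D_a&=&-2\nabla_bp^b{}_a+D^m_a\, .
\end{eqnarray}
We write $f[\phi]=\int\phi f$ for a local function $f$ and a field-independent smearing $\phi$. The terms $H^m$ and $D_a^m$ are assumed to be local functions of the matter variables and of the undifferentiated metric, such that
\begin{eqnarray}\label{dirac}
\{D[\xi],D[\eta]\}_0&=&D[[\xi,\eta]]\, ,\qquad\{D[\xi],H[N]\}_0=H[\xi^a\partial_aN]\, ,\nonumber\\
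\{H[M],H[N]\}_0&=&\int q^{ab}(M\partial_bN-N\partial_bM)D_a\, .
\end{eqnarray}
This holds in vacuum and for minimally coupled scalar fields \cite{Teitelboim}. The Hamiltonian vector fields of $H[N]$ and $D[\xi]$ take the place of the $X_a$.

The space $\Gamma_{ext}$ is a convex open subset of a Fr\'echet space $E$. A two-form is any smooth map $\Gamma_{ext}\times E\times E\to R$ that is bilinear and antisymmetric in the last two entries, so it may be nonlocal. A symplectic structure is a closed two-form without null vectors. The Cartan calculus holds in this setting \cite{Neeb}, and $\delta$ denotes the exterior derivative. A vector is called {\it gravitational} if it has no matter components.

Let $\Omega$ be invariant along $Z$, where $Z=\Gamma_{ext}$ or, in vacuum, $Z=\Sigma$. The second case needs a comment, because $\Sigma$ can be singular. Every $F\in\mathfrak g$ is a combination of the constraints with field-dependent lapse and shift. At $z\in\Sigma$, the vector $X_F(z)$ is therefore the velocity of a smooth curve in $\Sigma$, obtained by deforming the initial slice in a local Cauchy development of $z$ \cite{CB}. This is all the tangency used in SubSec. \ref{obstruction}, so Eq. (\ref{iso}) holds in both cases.

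\subsection{Elements of the algebra generated by the constraints}
Work in a coordinate ball $B$ of space, with $\phi$ compactly supported in $B$, and put $(C^\mu)=(H,q^{ab}D_b)$. Suppose that $\int\phi\,(NA+A^b\partial_bN)$ belongs to $\mathfrak g$ for all $\phi$ and $N$. Taking $N=1$ gives $A[\phi]\in\mathfrak g$ for all $\phi$. Taking $N=x^b$ on the support of $\phi$ then gives $A^b[\phi]\in\mathfrak g$.

Let $f$ be a function of the undifferentiated metric. The bracket $\{q_{ab},H[N]\}_0$ contains no derivative of $N$, so Eq. (\ref{dirac}) gives
\begin{eqnarray}
\{(fH)[\phi],H[N]\}_0&=&\int\phi\left(2fC^b\partial_bN+N(\cdots)\right)\, ,\nonumber\\
\{(fC^a)[\phi],H[N]\}_0&=&\int\phi\left(fq^{ab}H\,\partial_bN+N(\cdots)\right)\, ,
\end{eqnarray}
where the dots stand for local functions independent of $\phi$ and $N$. Starting from $H$, one obtains in turn $C^a$, $q^{ab}H$, and $q^{ab}C^c$. Thus
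\begin{equation}\label{members}
C^\mu[\phi]\in\mathfrak g\, ,\qquad(q^{ab}C^\mu)[\phi]\in\mathfrak g\, .
\end{equation}

We also need that, at any $z$ and any point $x$ of space, the functionals $\delta q^{ab}(x)$ ($a\leq b$) and $\delta C^\mu(x)$ on $E$ are linearly independent. A variation of $p^{ab}$ that vanishes at $x$ changes only $C^a(x)$, by the arbitrary amount $-2\partial_b\delta p^{ab}$. A variation of $q_{ab}$ with zero one-jet at $x$ changes only $H(x)$, by $-\sqrt q\,(q^{ac}q^{be}-q^{ab}q^{ce})\partial_c\partial_e\delta q_{ab}$, which is arbitrary for $d\geq2$. Finally, $\delta q^{ab}(x)$ is itself arbitrary.

It follows that the data for which $(C^\mu)$ vanishes nowhere in space are dense in $\Gamma_{ext}$. Indeed, by compactness there are $u_1,\dots,u_r\in E$ such that the $\delta C(u_j)$ span the $(d+1)$-dimensional fiber at every $x$. For small $t\in R^r$, the zeros of $(x,t)\mapsto C(z+t^ju_j)(x)$ then form a manifold of dimension $r-1$. Its projection to the $t$ space has measure zero.

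\subsection{The flows generated by the metric}
Fix $z\in Z$ at which $(C^\mu)$ vanishes either identically or nowhere. Since $d\geq2$, on a small ball $B$ around any point there are two pointwise independent smooth solutions $n^{(1)}_\mu,n^{(2)}_\mu$ of $n_\mu C^\mu(z)=0$. Keep them fixed and put $\ell_j=n_\mu^{(j)}C^\mu$. By Eq. (\ref{members}),
\begin{equation}
F=\int\phi\left(q^{ab}-q^{ab}(z)\right)\ell_j\in\mathfrak g\, .
\end{equation}
Both factors vanish at $z$. Hence $X_F(z)=0$, and the linearization of $X_F$ is
\begin{equation}
Au=X_{q^{ab}[\phi\,\delta\ell_j(u)]}+X_{\ell_j[\phi\,\delta q^{ab}(u)]}\, .
\end{equation}

For a local function $f$ and $v\in E$, define a distribution $\tilde f(v)$ on $B$ by $\langle\tilde f(v),\phi\rangle=-\Omega_z(X_{f[\phi]},v)$. Equation (\ref{iso}) becomes the identity of distributions
\begin{equation}\label{key}
\tilde q^{ab}(u)\,\delta\ell_j(v)-\tilde q^{ab}(v)\,\delta\ell_j(u)+\tilde\ell_j(u)\,\delta q^{ab}(v)-\tilde\ell_j(v)\,\delta q^{ab}(u)=0\, .
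\end{equation}
Extend $\delta f$ and $\tilde f$ linearly over $C^\infty(B)$ to the formal combinations $C^\infty(B)\otimes E$. Equation (\ref{key}) continues to hold. By the independence proved above, after shrinking $B$ the quantities $\delta q^{ab}$, $\delta\ell_1$, and $\delta\ell_2$ take any prescribed smooth values on such combinations.

Choose $v_j$ with $\delta q^{ab}(v_j)=0$ and $\delta\ell_i(v_j)=\delta_{ij}$. Equation (\ref{key}) gives, with no sum over $j$,
\begin{equation}
\tilde q^{ab}(u)=\tilde\ell_j(v_j)\,\delta q^{ab}(u)+\tilde q^{ab}(v_j)\,\delta\ell_j(u)\, .
\end{equation}
Taking $j=2$ and $u=v_1$ shows that $\tilde q^{ab}(v_1)=0$. Taking $j=1$ then yields
\begin{equation}\label{qtilde}
\tilde q^{ab}=c\,\delta q^{ab}\, ,
\end{equation}
where $c=\tilde\ell_1(v_1)$ is a distribution on $B$.

With $\lambda=\tilde\ell_j-c\,\delta\ell_j$, Eq. (\ref{key}) now reads $\lambda(u)\,\delta q^{ab}(v)=\lambda(v)\,\delta q^{ab}(u)$. Take $v$ with $\delta q^{11}(v)=1$ and $\delta q^{22}(v)=0$. The $22$ component gives $\lambda(v)=0$, and the $11$ component then gives $\lambda=0$. So
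\begin{equation}\label{ltilde}
\tilde\ell_j=c\,\delta\ell_j\, .
\end{equation}

Next we show that $c$ is a number. For a symmetric density $\psi^{ab}$, let $Y_\psi$ be the Hamiltonian vector field of $\int\psi^{ab}q_{ab}$. It is the constant field whose only component is $\delta p^{ab}=-\psi^{ab}$. At least one of the $n^{(j)}$ has nonzero spatial part $n_a$ at the center of $B$, and hence on $B$ after shrinking. Call it $n$, and put $\ell=n_\mu C^\mu$ and $X=X_{\ell[\phi]}$. Then
\begin{equation}
\delta q_{ab}(X)=\phi n_0\frac{\partial H}{\partial p^{ab}}+2\nabla_{(a}(\phi n_{b)})\, ,\qquad
\delta\ell(Y_\psi)=-n_0\psi^{ab}\frac{\partial H}{\partial p^{ab}}+2n_b\nabla_a\psi^{ab}\, .
\end{equation}
For $\psi$ supported in $B$, Eqs. (\ref{qtilde}) and (\ref{ltilde}) and the antisymmetry of $\Omega$ give
\begin{equation}
0=-\Omega_z(Y_\psi,X)-\Omega_z(X,Y_\psi)=\left\langle c,\,\psi^{ab}\delta q_{ab}(X)+\phi\,\delta\ell(Y_\psi)\right\rangle=2\left\langle c,\,\partial_a(\phi\,\psi^{ab}n_b)\right\rangle\, .
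\end{equation}
The vector density $\phi\,\psi^{ab}n_b$ is arbitrary with compact support, so $c$ is constant on $B$. By Eq. (\ref{qtilde}), $i_{Y_\psi}\Omega=c\,i_{Y_\psi}\Omega_0$ at $z$ for $\psi$ supported in $B$. The constants of overlapping balls must agree, and space is connected. A partition of unity therefore gives
\begin{equation}\label{vertical}
i_{Y_\psi}\Omega=c(z)\,i_{Y_\psi}\Omega_0\qquad\mbox{for all }\psi\, .
\end{equation}

Fix $\psi_0$ and $v_0\in E$ with $\Omega_0(Y_{\psi_0},v_0)=1$. Then $c=\Omega(Y_{\psi_0},v_0)$, which defines $c$ as a smooth function wherever $\Omega$ is defined. For $Z=\Sigma$, Eq. (\ref{vertical}) has been proved at every point. For $Z=\Gamma_{ext}$, it holds on a dense set and hence everywhere.

\subsection{The vacuum theory}
Matter is still allowed in the next step. Put $\Delta=\Omega-c\,\Omega_0$, $X=X_{H[1]}$, and $W_\psi=[X,Y_\psi]$. The field $W_\psi$ is gravitational, and
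\begin{equation}\label{dewitt}
\delta q_{ab}(W_\psi)=\frac2{\sqrt q}\left(\psi_{ab}-\frac{q_{ab}\,\psi^c{}_c}{d-1}\right)\, .
\end{equation}
On $Z$ one has $i_{Y_\psi}\Delta=0$ and ${\cal L}_X\Delta=-(Xc)\,\Omega_0$. Therefore, on $Z$,
\begin{equation}
i_{W_\psi}\Delta={\cal L}_Xi_{Y_\psi}\Delta-i_{Y_\psi}{\cal L}_X\Delta=(Xc)\,i_{Y_\psi}\Omega_0\, .
\end{equation}
Evaluating on $W_\psi$ gives $(Xc)\int\psi^{ab}\delta q_{ab}(W_\psi)=0$. The integral is positive for a nonzero traceless $\psi$. Hence $Xc=0$, and $i_{W_\psi}\Delta=0$ for all $\psi$. The map (\ref{dewitt}) is invertible, so the $Y_\psi$ and $W_\psi$ span all gravitational vectors. We conclude that
\begin{equation}\label{grav}
i_u\Delta=0\quad\mbox{on }Z\, ,\mbox{ for every gravitational }u\, .
\end{equation}
In vacuum every vector is gravitational. Together with the last remark of SubSec. \ref{obstruction}, this proves:

{\bf result 5}. In vacuum general relativity, with any $\Lambda$ and any $d\geq2$, a two-form invariant along $\Sigma$ equals $c(z)\,\Omega_0$ at every $z\in\Sigma$. If it is closed, $c$ is constant on every connected submanifold of $\Sigma$ on which the pull-back of $\Omega_0$ has rank at least four. On such a submanifold, the gauge transformation to first order in the constraints already fixes the presymplectic structure up to a constant.

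\subsection{Exactly admissible pairs, with or without matter}
Let $(\Omega,G)$ be exactly admissible on $\Gamma_{ext}$. Then $\delta c\wedge\Omega_0+\delta\Delta=0$. At a given point, choose gravitational vectors $u_1,u_2$ in the kernel of $\delta c$ with $\Omega_0(u_1,u_2)=1$. Equation (\ref{grav}) implies $\delta\Delta(u_1,u_2,v)=0$ for all $v$, and so $\delta c(v)=0$. Thus $c$ is constant, and $c\neq0$ because $\Omega$ is nondegenerate. The form $\Delta$ is then closed and invariant. By Eq. (\ref{grav}) it is a two-form on the matter phase space, independent of $(q_{ab},p^{ab})$.

Fix $\mu$ and let $\theta[\phi]=i_{X_{C^\mu[\phi]}}\Delta$. By Eq. (\ref{members}) this one-form is closed. For $F=(q^{11}C^\mu)[\phi]$, Eq. (\ref{grav}) gives $i_{X_F}\Delta=\theta[\phi q^{11}]$, now with a field-dependent smearing, and this one-form is closed too. Hence
\begin{equation}
\theta[\phi\,\delta q^{11}(u)](v)=\theta[\phi\,\delta q^{11}(v)](u)\, .
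\end{equation}
Take $u$ gravitational with $\delta q^{11}(u)=1$ on the support of $\phi$. The right side vanishes, so $\theta[\phi]=0$. Lowering the index of $C^a$ changes its Hamiltonian vector field only by a gravitational vector. Thus all the gauge vector fields are null vectors of $\Delta$.

It follows that $G[N,\xi]$ and $c\,(H[N]+D[\xi])$ differ by a constant. At a common zero of the $G$'s, the first class property makes the right sides of Eq. (\ref{dirac}) vanish for all smearings. This forces $H=D_a=0$ there, so the constants are zero.

Consider finally a single scalar field, with
\begin{equation}
H^m=\frac{p_\varphi^2}{2\sqrt q}+\sqrt q\left(\frac12q^{ab}\partial_a\varphi\,\partial_b\varphi+{\cal V}(\varphi)\right)\, ,\qquad D_a^m=p_\varphi\partial_a\varphi\, .
\end{equation}
The kernel of $\Delta$ at $(\varphi,p_\varphi)$ contains the matter part of $X_{H[N]}$ for every metric. Under a constant rescaling of $q_{ab}$, the three terms of $H^m$ have the distinct degrees $-d/2$, $d/2-1$, and $d/2$, so each contributes a null vector separately. The densities $N\sqrt q\,q^{ab}$ span all symmetric densities $\chi^{ab}$. Including $X_{D[\xi]}$, the kernel contains the variations $(\delta\varphi,\delta p_\varphi)$ given by
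\begin{equation}
\left(Np_\varphi/\sqrt q\, ,\,0\right)\, ,\qquad\left(0\, ,\,\partial_a(\chi^{ab}\partial_b\varphi)\right)\, ,\qquad\left(\xi^a\partial_a\varphi\, ,\,\partial_a(\xi^ap_\varphi)\right)\, .
\end{equation}
The first and third families give every $(f,\partial_aJ^a)$ with $f$ and $J^a$ supported where $p_\varphi\neq0$. The second and third do the same where $\partial_a\varphi\neq0$.

These two regions cover space for a dense set of data, namely when $\varphi$ is a Morse function and $p_\varphi\neq0$ at its critical points. For such data, a partition of unity shows that the kernel contains all variations with $\int\delta p_\varphi=0$. A two-form whose kernel has codimension at most one is zero. By continuity $\Delta=0$ everywhere.

{\bf result 6}. For general relativity on a closed connected space of dimension $d\geq2$, in vacuum or with one minimally coupled scalar field with any potential, the only exactly admissible pairs are
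\begin{equation}
\Omega=c\,\Omega_0\, ,\qquad G[N,\xi]=c\left(H[N]+D[\xi]\right)\, ,
\end{equation}
with $c$ a nonzero constant. For any other matter of the class considered, the constraints still have this form. The admissible symplectic structures are then exactly the nondegenerate forms $c\,\Omega_0+\Delta$, where $\Delta$ is a closed two-form on the matter phase space annihilated by all the gauge vector fields.

The constant $c$ multiplies the whole action, and in vacuum it amounts to a rescaling of Newton's constant. The term $\Delta$ cannot be dropped in general. For two massless scalar fields the charges $Q_j=\int p_{\varphi_j}$ commute with the constraints and with each other, so $\Omega_0+\delta Q_1\wedge\delta Q_2$ is admissible.

\section{Concluding remarks}\label{remarks}
The examples of Ref. \cite{MM} have a single constraint, and for that reason any bracket of the observables can be realized locally. With structure functions, commutators of gauge transformations involve the flows generated by the structure functions themselves, and these flows carry information about the symplectic structure. Result 3 identifies that information exactly when the constraints are kept fixed. In general relativity the structure functions are the components of the inverse metric, and their flows, together with the time evolution, reach every gravitational direction.

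The rigidity belongs to the gauge transformation written in a given basis of constraints, which is the setting of Ref. \cite{MM}. By result 1 it does not follow from the gauge orbits on $\Sigma$ alone. In particular, results 5 and 6 concern the usual lapse and shift, and make no claim about the Abelian combinations of gravitational constraints of Ref. \cite{BrownK}.

Two questions are left open. For systems that are neither Lie algebraic nor rigid, we have not determined which of the first order pairs of Sec. \ref{first} extend to exactly admissible ones. We have also not treated spaces with boundaries or asymptotic regions, where the surface charges may supply further invariant two-forms.

\begin{thebibliography}{99}
\bibitem{MM} M. Mondrag\'on and M. Montesinos, ``Covariant description of parametrized nonrelativistic Hamiltonian systems,'' arXiv:gr-qc/0312048.
\bibitem{MT} M. Montesinos and G. F. Torres del Castillo, ``Symplectic quantization, inequivalent quantum theories, and Heisenberg's principle of uncertainty,'' arXiv:quant-ph/0407051.
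\bibitem{BF} M. Montesinos, ``Alternative symplectic structures for SO(3,1) and SO(4) four-dimensional BF theories,'' arXiv:gr-qc/0603076.
\bibitem{BT} G. Barnich and C. Troessaert, J. Math. Phys. {\bf 50}, 042301 (2009).
\bibitem{Lee} H.-C. Lee, Proc. Roy. Soc. Edinburgh A {\bf 62}, 237 (1947).
\bibitem{Henneaux} M. Henneaux, Ann. Phys. (N.Y.) {\bf 140}, 45 (1982).
\bibitem{Khavkine} I. Khavkine, ``Presymplectic current and the inverse problem of the calculus of variations,'' arXiv:1210.0802.
\bibitem{HKT} S. A. Hojman, K. Kucha\v{r}, and C. Teitelboim, Ann. Phys. (N.Y.) {\bf 96}, 88 (1976).
\bibitem{Torre95} C. G. Torre, ``Spinors, jets, and the Einstein equations,'' arXiv:gr-qc/9508005; C. G. Torre and I. M. Anderson, Phys. Rev. Lett. {\bf 70}, 3525 (1993).
\bibitem{Torre93} C. G. Torre, ``Gravitational observables and local symmetries,'' arXiv:gr-qc/9306030.
\bibitem{BK} P. G. Bergmann and A. Komar, Int. J. Theor. Phys. {\bf 5}, 15 (1972).
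\bibitem{Nagano} T. Nagano, J. Math. Soc. Japan {\bf 18}, 398 (1966).
\bibitem{Olver} P. J. Olver, {\it Equivalence, Invariants, and Symmetry} (Cambridge University Press, Cambridge, 1995).
\bibitem{Lobry} C. Lobry, Czechoslovak Math. J. {\bf 22}, 230 (1972).
\bibitem{GG} M. Golubitsky and V. Guillemin, {\it Stable Mappings and Their Singularities} (Springer, New York, 1973), Chap. II.
\bibitem{Teitelboim} C. Teitelboim, Ann. Phys. (N.Y.) {\bf 79}, 542 (1973).
\bibitem{Neeb} K.-H. Neeb, Japan. J. Math. {\bf 1}, 291 (2006).
\bibitem{CB} Y. Choquet-Bruhat, {\it General Relativity and the Einstein Equations} (Oxford University Press, Oxford, 2009).
\bibitem{BrownK} J. D. Brown and K. V. Kucha\v{r}, Phys. Rev. D {\bf 51}, 5600 (1995).
\end{thebibliography}

\end{document}
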